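\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{\textsc{Propose \& Reopen}\\[4pt]
\large Exact strategic foundations for the NTU values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a finite-horizon bargaining game whose subgame-perfect equilibrium payoffs are exactly the Shapley values of a coalitional game with non-transferable utility and a smooth frontier. One player proposes a plan for every coalition, and anyone may reopen the proposal at a risk of break-up that she sets herself: Propose \& Reopen. The rules mention projects and lotteries, and never utilities. Earlier bargaining foundations of this value required a flat frontier or a pure bargaining problem. A variant of the game dispenses with smoothness, and also implements the Harsanyi value and the consistent value.
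\end{abstract}

\section{Introduction}

Olga, Masha and Irina have inherited a house. Together they could turn it into a school or share it as a home, and any two of them could manage something more modest. They have little cash, so one sister can be compensated only by changing the plan, and each further concession costs the others more. Their notary wants each sister rewarded according to what she contributes. The sisters know one another's tastes. He does not.

Cooperative game theory has a classical answer to the question of what they should get: the non-transferable utility (NTU) value of \citet{S69}. It does not say how bargaining could lead them there. We show that the following procedure does. We call it \emph{Propose and Reopen} (P\&R).
\begin{enumerate}
\item One player proposes an agreement, which names a project for every coalition, and a second player endorses it.
\item Any player may object. She sets a risk of break-up and makes a counter-offer. In a break-up, the players are put in random order and all who come after her are lost. The others choose between facing this risk with her, under her counter-offer, and facing it without her, under the original agreement.
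\end{enumerate}
The two sponsors are penalized when their agreement draws an objection.

Here is why it works. An objector needs only to match what the others would get without her, so she keeps her expected marginal contribution. She settles accounts with them by adjusting the project of the grand coalition. When the risk is small, every coalition's output is therefore priced at the exchange rates of the grand coalition. These are the very prices that define the Shapley NTU value. An agreement thus escapes objection only if it pays everyone at least her Shapley value at these prices, and those claims exhaust the surplus.

The result fills a gap in the Nash program, which asks for non-cooperative games that support cooperative solutions. The Shapley value has such support when utility is transferable, and the Nash solution has it in pure bargaining. Their two classical common generalizations are due to \citet{S69} and \citet{H63}. To our knowledge, neither has been obtained from a bargaining game on general NTU games. The leading model, that of \citet{HM96}, produces a third solution, and only in the limit.

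Our basic game has perfect information, and yields the value that the proposer likes best. We then go further in three ways:
\begin{itemize}
\item Every value. With one simultaneous move, the set of equilibrium payoffs is the whole set of Shapley NTU values. (Section~\ref{sec:all})
\item Kinks. With a different form of objection, no smoothness is needed. This covers lotteries over finitely many projects. (Section~\ref{sec:kinks})
\item Other values. The same variant implements the Harsanyi value and the consistent value. (Section~\ref{sec:other})
\end{itemize}
All results assume complete information among the players and concern pure strategies. The mechanisms use a penalty parameter $\delta$, which must lie below an explicit threshold. Below it the results are exact, and no limit is taken.

Section~\ref{sec:review} discusses earlier work, Section~\ref{sec:model} sets out the model, and Section~\ref{sec:pr} proves the basic result. The three extensions follow, and Section~\ref{sec:end} concludes.

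\section{Review of the literature}\label{sec:review}

\citet{Se05} surveys the Nash program. With transferable utility, the Shapley value arises from the pairwise meetings of \citet{G89} and from the bidding mechanism of \citet{PW01}. For two-person bargaining, \citet{Ho92} and \citet{RST92} implement the Nash solution exactly, and \citet{Mi02} treats a large class of solutions. The idea that an objection should carry a risk chosen by the objector comes from the first two of these three papers. Their risk is total breakdown. Ours is a break-up along a random order, which brings the intermediate coalitions into play.

For NTU games, \citet{HM96} show that limits of stationary equilibrium payoffs of their bargaining model are consistent values in the sense of \citet{MO92}. These differ in general from the Shapley and Harsanyi values. The closest result to ours is that of \citet{V08}, who obtains the Shapley NTU value, as an expected payoff, from a random-order protocol. He assumes that utility can be transferred at fixed rates within the grand coalition. The comparison weights are then given by the data. With a curved frontier they must be determined together with the payoffs, and this is the case we solve.

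The general theorems of \citet{MR88} and \citet{AS90} give sufficient conditions for subgame-perfect implementation. Their canonical mechanisms ask for reports of the entire preference profile and rely on integer games (see \citealp{J92}, for a critique), so they do not describe bargaining. We use neither device. In Section~\ref{sec:kinks} we do borrow Moore and Repullo's way of checking a claim about a player's preferences, which is to offer her a choice. We also use the familiar argument that a player who sets the terms of a deal, and holds the others to fixed utilities, collects the surplus. It appears, for instance, in \citet{PW01} and \citet{EN22}.

\section{The Model}\label{sec:model}

\noindent\textbf{Projects and utilities.} The players are $N=\{1,\dots,n\}$, with $n\ge2$. Each nonempty coalition $S$ has a nonempty compact convex set $A_S$ of \emph{projects}, where convex combinations are lotteries. Each $i\in S$ has a continuous expected utility $u_i:A_S\to\R_+$, and players outside $S$ get $0$. We write $u(a_S)\in\R^N_+$ for the payoff vector of $a_S\in A_S$, and put $V(S)=u(A_S)$. The empty coalition has one project, with payoff vector $0$. We assume that each player's best project, over all coalitions, is available in $A_N$ and has positive utility. We normalize this utility to $1$.

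\head{Exclusion.} A mechanism may \emph{exclude} a player from a project. She then gets $0$ and nobody else is affected. This is free disposal. A player who wins the \emph{prize} picks a project in $A_N$, from which all others are excluded. We replace this last move by its result: $1$ for her and $0$ for the rest.

\head{Values.} Let $\Delta(S)$ be the set of probability vectors on $S$, and let $\Delta=\Delta(N)$. For $\lambda\in\Delta$, put $v_\lambda(S)=\max\{\lambda\cdot y:y\in V(S)\}$ and
\[
\Sh_i(v_\lambda)=\sum_{S\ni i}c_S\,\bigl(v_\lambda(S)-v_\lambda(S\setminus i)\bigr),
\qquad c_S=\frac{(|S|-1)!\,(n-|S|)!}{n!}.
\]
Here $c_S$ is the probability that $S$ consists of $i$ and her predecessors in a random order. Thus $\sum_{S\ni i}c_S=1$ and $\sum_i\Sh_i(v_\lambda)=v_\lambda(N)$. A vector $x\in V(N)$ is a \emph{Shapley NTU value} if, for some $\lambda\in\Delta$,
\begin{equation}\label{eq:value}
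\lambda_ix_i=\Sh_i(v_\lambda)\qquad\text{for all }i.
\end{equation}
In all statements about this value we assume that no player is null:
\begin{equation}\label{eq:kappa}
\kappa:=\min_{i\in N,\ \lambda\in\Delta}\ \frac{\Sh_i(v_\lambda)}{v_\lambda(N)}>0.
\end{equation}
This holds, for example, if larger coalitions can do whatever smaller ones can, and $N$ can improve for everyone on any project of $n-1$ players. In pure bargaining, where proper coalitions get nothing, $\kappa=1/n$.

The game is \emph{smooth} if, for each strictly positive $x\in V(N)$, at most one $\lambda\in\Delta$ satisfies $\lambda\cdot x=v_\lambda(N)$. This places no restriction on proper coalitions.

Existence of values goes back to \citet{S69}. We include a short proof for our setting.

\begin{lemma}\label{lem:exist}
The set of Shapley NTU values is nonempty and compact. Each value $x$ is Pareto efficient in $V(N)$ and has $x_i\ge\kappa$ for all $i$.
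\end{lemma}

\begin{proof}
Let $s_i(\lambda)=\Sh_i(v_\lambda)/v_\lambda(N)\ge\kappa$. The convex set $V(N)$ contains a strictly positive vector. Hence $\prod_i y_i^{s_i(\lambda)}$ has a unique maximizer $x(\lambda)$ on $V(N)$, which is strictly positive and continuous in $\lambda$. Put $\mu_i(\lambda)=s_i(\lambda)/x_i(\lambda)$. The first-order condition gives $\mu(\lambda)\cdot y\le\mu(\lambda)\cdot x(\lambda)=1$ on $V(N)$. By Brouwer's theorem, some $\lambda\in\Delta$ equals $t\mu(\lambda)$ with $t>0$. Then $v_\lambda(N)=t$ and $\lambda_ix_i(\lambda)=ts_i(\lambda)=\Sh_i(v_\lambda)$.

The solutions of \eqref{eq:value} form a closed subset of $V(N)\times\Delta$, which gives compactness. Each satisfies $\lambda_ix_i\ge\kappa v_\lambda(N)>0$ and $\lambda\cdot x=v_\lambda(N)$. So $\lambda$ is strictly positive and $x$ is efficient. Since $v_\lambda(N)\ge\lambda_i$, we get $x_i\ge\kappa$.
\end{proof}

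\head{Agreements.} An \emph{agreement} $a=(a_S)_{S\subseteq N}$ names a project $a_S\in A_S$ for every coalition. Its \emph{payoff} is $x=u(a_N)$. Define
\[
g_i(a,\lambda)=\sum_{S\ni i}c_S\,\bigl(v_\lambda(S)-\lambda\cdot u(a_{S\setminus i})\bigr)-\lambda_ix_i .
\]
Writing $\ell(S)=v_\lambda(S)-\lambda\cdot u(a_S)\ge0$, we have
\begin{equation}\label{eq:g}
g_i(a,\lambda)=\Sh_i(v_\lambda)-\lambda_ix_i+\sum_{S\ni i}c_S\,\ell(S\setminus i).
\end{equation}

\begin{lemma}\label{lem:char}
A vector $x$ is a Shapley NTU value if and only if it is the payoff of an agreement $a$ such that, for some $\lambda\in\Delta$, $g_i(a,\lambda)\le0$ for all $i$. Any such $\lambda$ has $\lambda\cdot x=v_\lambda(N)$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:g} gives $\sum_ig_i(a,\lambda)=\ell(N)+\sum_i\sum_{S\ni i}c_S\,\ell(S\setminus i)$. If every $g_i$ is nonpositive, then every $\ell(S)$ and every $g_i$ is zero, and \eqref{eq:g} reduces to \eqref{eq:value}. Conversely, given \eqref{eq:value}, choose $a_N$ with payoff $x$, and choose each other $a_S$ with $\ell(S)=0$. Then every $g_i$ is zero.
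\end{proof}

We will use the separating hyperplane theorem in the following form.
\begin{quote}
(Sep) A nonempty convex set $K\subseteq\R^S$ contains no strictly positive vector if and only if some $\lambda\in\Delta(S)$ has $\lambda\cdot d\le0$ for all $d\in K$.
\end{quote}

\head{Implementation.} A mechanism is an extensive game form. It may depend on the sets $A_S$ and on a number $\delta\in(0,1/2)$, but not on the utilities, which are common knowledge among the players. \emph{Equilibrium} means subgame-perfect equilibrium in pure strategies. A mechanism \emph{implements} a set $F\subseteq\R^N$ if $F$ is its set of equilibrium payoff vectors.

\section{Propose \& Reopen mechanism}\label{sec:pr}

Players 1 and 2 are the \emph{sponsors}. All moves are public.

\head{Timing.}
\begin{enumerate}
\item Player 1 proposes an agreement $a$.
\item Player 2 endorses it or refuses. Refusal ends the game. Player 2 then wins the prize with probability $\delta$, and otherwise everybody gets $0$.
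\item Rounds $i=1,\dots,n$ are played in order. In round $i$, player $i$ passes or objects. Each round determines a lottery, as described below.
\item One round is drawn uniformly, and its lottery is carried out. Independently, each sponsor is excluded with probability $1-\delta/2$ if any player other than herself has objected.
\end{enumerate}

\head{Round $i$.} If $i$ passes, the lottery is $a_N$. An objection consists of a probability of reopening $p\in(0,1]$, a risk $\ep\in[0,1]$, and a counter-offer $b$. The counter-offer names $b_0\in A_N$, and $b_S\in A_S$ for every $S\ni i$. The other players vote on it one after another, and approval requires unanimity. The lottery is:
\begin{center}
\begin{tabular}{lll}
Probability & If approved & If rejected\\ \hline
$1-p$ & $a_N$ & $a_N$\\
$p(1-\ep)$ & $b_0$ & $a_N$, with $i$ excluded\\
$p\,\ep\,c_S$, for each $S\ni i$ & $b_S$ & $a_{S\setminus i}$
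\end{tabular}
\end{center}
In addition, the objector pays a fee: she is independently excluded from this lottery with probability $p^2$.

\begin{proposition}\label{prop:basic}
If the game is smooth and $\delta<\kappa$, then P\&R implements the set of Shapley NTU values that are best for player 1.
\end{proposition}

\begin{proof}
Step A studies a single round. Step B puts the rounds together, Step C identifies the equilibrium payoffs, and Step D constructs equilibria. Let $F$ be the set of values.

Fix an agreement $a$ with payoff $x$. View round $i$ as a game on its own, whose payoffs are those of its lottery. Call $i$ \emph{content} if every objection gives her less than $x_i$ in every equilibrium of the subgame that follows it. Call her \emph{aggrieved} if some objection gives her more than $x_i$ in every such equilibrium. The agreement is \emph{uncontested} if everybody is content.

\head{Step A:} the rounds have the following three properties.
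\begin{itemize}
\item[(R1)] At every agreement, each player is content or aggrieved.
\item[(R2)] The payoffs of uncontested agreements are exactly the elements of $F$.
\item[(R3)] At every agreement, each round has an equilibrium.
\end{itemize}

Let $e_i$ be the $i$th unit vector. For an objection $(p,\ep,b)$ by $i$, put
\[
y=(1-\ep)u(b_0)+\ep\sum_{S\ni i}c_Su(b_S),\qquad
z=(1-\ep)(x-x_ie_i)+\ep\sum_{S\ni i}c_Su(a_{S\setminus i}),
\]
so that $z_i=0$. A voter $j$ gets $(1-p)x_j+py_j$ from approval and $(1-p)x_j+pz_j$ from rejection. Any voter can force rejection, so approval in equilibrium requires $y_j\ge z_j$ for all $j\ne i$. If all these inequalities are strict, backward induction gives approval. The objector gets
\begin{equation}\label{eq:objector}
(1-p^2)\bigl((1-p)x_i+py_i\bigr)
\end{equation}
from approval, and $(1-p^2)(1-p)x_i$ from rejection. Now
\[
y-z-x_ie_i=(1-\ep)\bigl[u(b_0)-x\bigr]
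+\ep\Bigl[\sum_{S\ni i}c_S\bigl(u(b_S)-u(a_{S\setminus i})\bigr)-x_ie_i\Bigr].
\]
As $b$ varies, the two brackets range independently over two convex sets. As $\ep$ varies too, $y-z-x_ie_i$ ranges over the convex hull $K$ of their union.

Suppose that $K$ contains a strictly positive vector. The corresponding $(\ep,b)$ is approved, and has $y_i>x_i$. For small $p$, \eqref{eq:objector} exceeds $x_i$. So $i$ is aggrieved.

By (Sep), the remaining case is the one in which some $\lambda^i\in\Delta$ satisfies
\begin{equation}\label{eq:content}
\lambda^i\cdot x=v_{\lambda^i}(N)\qquad\text{and}\qquad g_i(a,\lambda^i)\le0 .
\end{equation}
By \eqref{eq:g} and \eqref{eq:kappa}, we then have $\lambda^i_ix_i\ge\Sh_i(v_{\lambda^i})>0$. An approved objection has $y_j\ge z_j$ for $j\neq i$, and $\lambda^i\cdot(y-z-x_ie_i)\le0$. It follows that $y_i\le x_i$. So any objection, approved or not, gives $i$ at most $(1-p^2)x_i<x_i$, and she is content. This proves (R1), and shows that $i$ is content exactly when \eqref{eq:content} has a solution.

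If everybody is content, then $x$ is strictly positive. By smoothness the vectors $\lambda^i$ coincide, and Lemma~\ref{lem:char} gives $x\in F$. Conversely, by the same lemma, each $x\in F$ is the payoff of an agreement for which one $\lambda$ solves \eqref{eq:content} for all $i$. This proves (R2).

For (R3), let each voter $j$ approve exactly when $y_j\ge z_j$. This is optimal at every history. The approved pairs $(\ep,b)$ form a compact set, which is nonempty because we may take $\ep=0$ and $b_0=a_N$. Choose one that maximizes $y_i$, and then choose $p\in[0,1]$ to maximize \eqref{eq:objector}. Player $i$ passes if $p=0$, and makes this objection otherwise. A rejected objection gives her at most $x_i$, so her choice is optimal.

\head{Step B:} in any equilibrium, once $a$ is endorsed, nobody objects if $a$ is uncontested, and somebody objects otherwise.

The payoff of player $j$ is $\pi_j\cdot\frac1n\sum_kU^k_j$. Here $U^k$ is the payoff vector of the lottery of round $k$. The factor $\pi_j\in\{1,\delta/2\}$ depends only on whether players other than $j$ object.

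Suppose that all players after $i$ pass at every history, and fix a history at the start of round $i$. Then $\pi_i$ and the vectors $U^k$, $k\ne i$, do not depend on play in round $i$. Once $i$ has objected, neither do the other factors $\pi_j$. Play after an objection is therefore an equilibrium of the corresponding subgame of the round on its own. Hence $i$ passes if she is content, and objects if she is aggrieved.

Now use downward induction from $i=n$. If everybody is content, everybody passes. If not, by (R1) there is a last aggrieved player. Those after her always pass, and so she objects.

\head{Step C:} every equilibrium payoff maximizes $x_1$ over $F$.

If player 1 proposes an uncontested agreement with payoff $x$, player 2 endorses it, because $x_2\ge\kappa>\delta$. The payoff vector is then $x$.

Suppose that she proposes any other agreement. If player 2 refuses, player 1 gets $0$. If player 2 endorses, he must get at least $\delta$, so nobody else objects. By Step B he objects himself, and player 1 gets at most $\delta/2<\kappa$. By (R2) and Lemma~\ref{lem:exist}, player 1 therefore proposes an uncontested agreement that is best for her.

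\head{Step D:} every maximizer of $x_1$ over $F$ is an equilibrium payoff.

For each agreement and each round, fix an equilibrium given by (R3). Let it be played regardless of what happened in earlier rounds. A deviation by $j$ within a round changes neither $\pi_j$ nor the other rounds, so it is unprofitable. Let player 2 endorse exactly when this gives him at least $\delta$. Let player 1 propose an uncontested agreement with the desired payoff. The continuation payoffs found in Step C show that this is optimal. Since $F$ is nonempty and compact, an equilibrium exists.
\end{proof}

Steps B to D used only (R1)--(R3) and the fact that $F$ is nonempty and compact, with all coordinates at least $\kappa$. We shall reuse them in that form.

In a smooth pure bargaining problem, the only value is the Nash solution, and P\&R implements it for any $\delta<1/n$. Note also that the rules never require the projects of proper coalitions to be efficient. The proposer makes them efficient because they are the threats that keep objectors in check.

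\section{Propose \& Reopen with many values}\label{sec:all}

When there are several values, P\&R lets the proposer choose among them. To reach all of them, we ask the sponsors to coordinate. While player 1 proposes $a$, player 2 simultaneously names a project in $A_N$. Both are revealed, and the game proceeds as before. If his project differs from $a_N$, each sponsor faces a further independent exclusion, with probability $1-\sqrt\delta$, however the game ends. Call this the \emph{coordinated} version.

\begin{proposition}\label{prop:all}
If the game is smooth and $\delta<\kappa^2$, then coordinated P\&R implements the set of all Shapley NTU values.
\end{proposition}

\begin{proof}
A mismatch multiplies the sponsors' payoffs by a positive constant. It leaves the equilibria of the later subgames unchanged, so Steps B to D describe them.

Consider an equilibrium. An uncontested agreement gives player 1 at least $\kappa\sqrt\delta>\delta$, and any other agreement gives her at most $\delta/2$. So her proposal is uncontested, and its payoff $x$ is a value. Since $x_2>0$, player 2 names $a_N$. The payoff vector is $x$.

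Conversely, let $x$ be a value and let $a$ be an uncontested agreement with payoff $x$. Let player 1 propose $a$, let player 2 name $a_N$, and continue as in Step D. Player 2 loses by naming another project. If player 1 changes the agreement but keeps $a_N$, she gets either $x_1$ or at most $\delta/2$. If she changes $a_N$, she gets at most $\sqrt\delta<\kappa\le x_1$.
\end{proof}

\section{Frontiers with kinks}\label{sec:kinks}

At a kink, different players can be content at different prices. Consider pure bargaining among three players, with
\[
V(N)=\{y\ge0:\ y_1+y_2\le1,\ y_1+y_3\le1\}.
\]
The only value is $(\frac13,\frac23,\frac23)$. Yet at $x=(\frac12,\frac12,\frac12)$, condition \eqref{eq:content} holds for players 1 and 2 with weights $(\frac12,\frac12,0)$, and for player 3 with weights $(\frac12,0,\frac12)$. To rule out such agreements, we let an objector combine the claims of several players.

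\head{Tests.} A \emph{test} consists of a nonempty \emph{jury} $J\subseteq N$ and, for each $j\in J$, two lotteries $L_j$ and $R_j$ over projects, from which everybody but $j$ is excluded. Its \emph{gain} is the vector $\bigl(u_j(R_j)-u_j(L_j)\bigr)_{j\in J}$. The test \emph{succeeds} if its gain is strictly positive. Finitely many tests with the same jury can be mixed, and the gain of the mixture is the corresponding average.

Suppose that each agreement $a$ comes with a nonempty set $T(a)$ of tests, specified without reference to utilities. Let $F_T$ be the set of payoffs of those agreements $a$ for which no test in $T(a)$ succeeds. The mechanism P\&R$_T$ has the timing of P\&R, with the following rounds.

\head{Round $i$.} If $i$ passes, the lottery is $a_N$. An objection consists of a test in $T(a)$ and numbers $p\in(0,1]$ and $\eta\in(0,1)$. For each juror $j$, let $L'_j$ give her the prize with probability $\eta$, and $L_j$ otherwise. Let $R'_j$ give nothing with probability $\eta$, and $R_j$ otherwise.

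The \emph{defender} $r$ is player 1, or player 2 if $i=1$. The defender concedes, or calls a juror, who may be herself. A called juror $j\ne r$ chooses between $L'_j$ and $R'_j$.

With probability $1-\delta p^2$, everybody but $i$ gets nothing. If the defender conceded, $i$ then receives the prize with probability $p$, and $a_N$ otherwise. If the defender did not concede, $i$ gets nothing too. The remaining probability is divided equally among three events, in each of which only the player mentioned receives anything:
\begin{itemize}
\item[(i)] If $r\in J$, she receives $L'_r$ if she called herself, and $R'_r$ otherwise.
\item[(ii)] A called juror $j\ne r$ receives the lottery that she chose.
\item[(iii)] The defender wins the prize with probability $1$ if such a juror chose $L'_j$, with probability $0$ if she chose $R'_j$, and with probability $1/2$ if no such juror was called.
\end{itemize}

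\begin{proposition}\label{prop:tests}
Suppose that $F_T$ is nonempty and compact, and that each $x\in F_T$ is Pareto efficient in $V(N)$ with all coordinates at least $\rho>0$. If $\delta<\rho$, then P\&R$_T$ implements the elements of $F_T$ that are best for player 1. If $\delta<\rho^2$, its coordinated version implements $F_T$.
\end{proposition}

\begin{proof}
We verify (R1)--(R3) for $F=F_T$. Steps B to D and the proof of Proposition~\ref{prop:all} then apply, with $\rho$ in place of $\kappa$.

If the defender concedes, the objector gets
\[
h(p)=(1-\delta p^2)\bigl((1-p)x_i+p\bigr)<1.
\]
Otherwise she gets at most $\delta/3$. In particular, a player with $x_i=1$ is content.

Suppose that no test in $T(a)$ succeeds, so that $x\in F_T$. After any objection, some juror $j$ has $u_j(L_j)\ge u_j(R_j)$, and so strictly prefers $L'_j$ to $R'_j$. Calling $j$ is strictly better for the defender than conceding. This follows from (i) if $j=r$, and from (ii) and (iii) if $j\neq r$. The objector thus gets at most $\delta/3<x_i$. Everybody is content.

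Suppose instead that some test succeeds, and that $x_i<1$. Let $i$ use this test, with $\eta$ so small that every juror $j$ strictly prefers $R'_j$ to $L'_j$. Conceding is then the defender's unique best reply. Since $h(0)=x_i$ and $h'(0)=1-x_i>0$, player $i$ is aggrieved.

This proves (R1). It also proves (R2), except for agreements with $x=(1,\dots,1)$, which are always uncontested. But if that vector is feasible, it is the only efficient one, and so it belongs to $F_T$.

For (R3), fix an equilibrium of the finite game that follows each objection. A content player passes. For an aggrieved player, the maximum of $h$ on $[0,1]$ exceeds $x_i$, so it is attained at some $p>0$. It is at least $h(1)=1-\delta>\delta/3$. Objecting with this $p$, a successful test and a small $\eta$ is therefore optimal.
\end{proof}

We now specify tests for the Shapley NTU value. The jury is $N$. For each player $i$ and each family $(b_S)_{S\ni i}$ with $b_S\in A_S$, define a test as follows. For every $j$, the lottery $R_j$ selects $b_S$ with probability $c_S$. For $j\ne i$, the lottery $L_j$ selects $a_{S\setminus i}$ with probability $c_S$. Finally, $L_i=a_N$. Let $T(a)$ consist of all finite mixtures of these tests.

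\begin{proposition}\label{prop:kinks}
With these tests and $\delta<\kappa^2$, coordinated P\&R$_T$ implements the set of Shapley NTU values, whether or not the game is smooth.
\end{proposition}

\begin{proof}
The test defined by $i$ and $(b_S)$ has gain
\[
d=\sum_{S\ni i}c_S\bigl(u(b_S)-u(a_{S\setminus i})\bigr)-x_ie_i .
\]
The maximum of $\lambda\cdot d$ over $(b_S)$ is $g_i(a,\lambda)$. By (Sep), no mixture succeeds if and only if a single $\lambda\in\Delta$ has $g_i(a,\lambda)\le0$ for all $i$. By Lemma~\ref{lem:char}, $F_T$ is the set of values. Lemma~\ref{lem:exist} gives the hypotheses of Proposition~\ref{prop:tests} with $\rho=\kappa$.
\end{proof}

\section{The Harsanyi and consistent values}\label{sec:other}

For an agreement $a$ and distinct $i,j\in S$, let $D_{ij}(S)=u_i(a_S)-u_i(a_{S\setminus j})$. This is what $i$ loses when $j$ leaves $S$.

The payoff $x$ of $a$ is a \emph{Harsanyi value} if no coalition $S$ has a project that all its members strictly prefer to $a_S$, and some $\lambda\in\Delta$ satisfies $\lambda\cdot x=v_\lambda(N)$ and
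\begin{equation}\label{eq:har}
\lambda_iD_{ij}(S)=\lambda_jD_{ji}(S)\qquad\text{for all $S$ and all distinct $i,j\in S$.}
\end{equation}
This is the solution of \citet{H63}, written with the balanced contributions of \citet{My80}.

The payoff is a \emph{consistent value} if, for every nonempty $S$, there is $\lambda^S\in\Delta(S)$ such that $a_S$ maximizes $\sum_{j\in S}\lambda^S_ju_j$ on $A_S$ and
\begin{equation}\label{eq:con}
\sum_{j\in S\setminus i}\bigl(\lambda^S_iD_{ij}(S)-\lambda^S_jD_{ji}(S)\bigr)=0\qquad\text{for all }i\in S.
\end{equation}
This is the form used by \citet{HM96}, except that we allow zero weights.

In place of \eqref{eq:kappa}, assume that every player adds something to the grand coalition:
\[
\theta:=\min_{i\in N,\ \lambda\in\Delta}\Bigl(1-\frac{v_\lambda(N\setminus i)}{v_\lambda(N)}\Bigr)>0 .
\]

\begin{proposition}\label{prop:other}
There is a family of tests $T$ such that coordinated P\&R$_T$ implements the set of Harsanyi values whenever that set is nonempty and $\delta<(\theta/n)^2$. The same is true of the consistent values.
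\end{proposition}

\begin{proof}
We use two kinds of test. For $b\in A_S$, the test $E(S,b)$ has jury $S$, with $L_j=a_S$ and $R_j=b$ for all jurors. The test $B(S,i,j)$ may have any jury containing $S$. It sets
\[
R_i=a_S,\quad L_i=a_{S\setminus j},\qquad R_j=a_{S\setminus i},\quad L_j=a_S,
\]
and offers nothing to the other jurors. Its gain is $D_{ij}(S)e_i-D_{ji}(S)e_j$.

For the Harsanyi value, let $T(a)$ contain every $E(S,b)$, and every mixture, with jury $N$, of tests $E(N,b)$ and $B(S,i,j)$. The tests $E(S,b)$ all fail exactly when no coalition can improve on its project for all its members. By (Sep), the mixtures all fail exactly when some $\lambda\in\Delta$ has $\lambda\cdot x=v_\lambda(N)$ and $\lambda_iD_{ij}(S)\le\lambda_jD_{ji}(S)$ for all $S$ and all ordered pairs in $S$. These inequalities are equivalent to \eqref{eq:har}. So $F_T$ is the set of Harsanyi values.

For the consistent value, when $|S|\ge2$, let $B(S,i)$ be the uniform mixture of the tests $B(S,i,j)$, $j\in S\setminus i$, with jury $S$. Let $T(a)$ contain, for each nonempty $S$, all mixtures of tests $E(S,b)$ and $B(S,i)$. By (Sep), the mixtures for $S$ all fail exactly when some $\lambda^S$ makes $a_S$ a maximizer and makes each left side of \eqref{eq:con} nonpositive. These left sides add up to zero, so each is zero. Thus $F_T$ is the set of consistent values.

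In both cases the defining conditions are closed in the agreement and the weights, so $F_T$ is compact. In both cases, too, \eqref{eq:con} holds at $S=N$ for weights $\lambda$ with $\lambda\cdot x=v_\lambda(N)$. Since $D_{ij}(N)\le x_i$,
\[
(n-1)\lambda_ix_i\ \ge\ \sum_{j\ne i}\lambda_jD_{ji}(N)\ \ge\ v_\lambda(N)-\lambda_ix_i-v_\lambda(N\setminus i).
\]
Hence $\lambda_ix_i\ge\theta v_\lambda(N)/n>0$. As in Lemma~\ref{lem:exist}, $x$ is efficient and $x_i\ge\theta/n$. Proposition~\ref{prop:tests} applies with $\rho=\theta/n$.
\end{proof}

\section{Conclusion}\label{sec:end}

The Shapley NTU value is defined through transfers that small coalitions cannot make. P\&R gives those transfers a strategic meaning. When break-up is only a risk, gains and losses inside a small coalition can be settled through the project of the grand coalition, at its exchange rates. A finite sequence of proposals, objections and votes then yields the value exactly.

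Two limitations remain. The designer must know a lower bound on the players' shares in order to set $\delta$. And although equilibrium outcomes are efficient, the penalties off the path are wasteful. We do not know whether these values can be implemented when the players are free to renegotiate such penalties.

\end{document}
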